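\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title[Order three elements normalizing no 2-subgroup]{Order Three Elements Normalizing No 2-Subgroup:\\ A Short Proof and Two Missing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In answer to a question of Robinson about 2-blocks of defect zero, Gerhardt listed the elements of order three in finite almost simple groups that normalize no nontrivial 2-subgroup. We give a short proof of this classification. The groups of Lie type are reduced directly to types $A_1$, $A_2$ and $G_2$, without tables of unipotent classes or computer data. The argument shows that two families must be added to the list, one in $PSU_3(2^a)$ and one in $G_2(3^a)$. We prove the corrected statement and its converse.
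\end{abstract}
\maketitle

\section{Introduction}

Brauer \cite[Problem 19]{Br} asked how the number of blocks of defect zero of a finite group can be read from the structure of the group. An exact answer was given by Robinson \cite{Ro}. For the prime two there is also a lower bound that is easier to apply, recalled in \cite{Ge}: count the classes of elements of order three that normalize no nontrivial 2-subgroup. This led Robinson to ask for all such elements in almost simple groups, and Gerhardt \cite[Theorem 1]{Ge} gave a list of four families.

Our aim is a simpler proof of this classification. The theorem is not correct as stated in \cite{Ge}, because two families are missing. We prove the following complete form.

\begin{theorem}\label{main}
Let $G$ be a finite almost simple group with socle $S$, and let $x\in G$ have order three. Then $x$ normalizes no nontrivial $2$-subgroup of $S$ if and only if $\langle S,x\rangle$ and $x$ are one of the following:
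\begin{enumerate}[(i)]
\item $PSL_2(2^a)$, $a\geq3$ odd, with $x$ any element of order three;
\item $PGL_3(2^a)$, $a$ even, with $x$ irreducible;
\item $PGU_3(2^a)$, $a\geq3$ odd, with $x$ irreducible;
\item ${}^2G_2(3^a)$, $a\geq 3$ odd, with $x$ in the class $(\tilde A_1)_3$;
\item $PSU_3(2^a)$, $a\geq3$ odd, with $x$ the image of a matrix whose eigenvalues are the three cube roots of unity;
\item $G_2(3^a)$, $a\geq1$, with $x$ in the class $(\tilde A_1)_3$.
\end{enumerate}
In these cases $x$ normalizes a nontrivial $2$-subgroup of $G$ if and only if $C_{G/S}(xS)$ has even order.
\end{theorem}

Here $x$ is \emph{irreducible} if a preimage acts irreducibly on the natural module; equivalently, $x$ lies in an irreducible torus. The class $(\tilde A_1)_3$ is defined in Section 3.2.

Cases (i)--(iv) are Gerhardt's. The other two are lost in \cite[\S5.2]{Ge}. There the torus containing the element in (v) is said to lie in a proper parabolic subgroup, but it fixes no isotropic point. The element in (vi) is taken to be a product of root elements for two orthogonal roots, but such a product centralizes an involution and lies in another class. The smallest counterexamples of these two kinds are $PSU_3(8)$ and $G_2(3)$. Note also that the list describes $\langle S,x\rangle$ rather than $G$. The last sentence of the theorem accounts for the larger groups.

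The application to arbitrary finite groups in \cite[Theorem 2]{Ge} holds with the longer list, and its hypothesis $O_3(G)=1$ is not needed.

\begin{theorem}\label{general}
Let $x$ be an element of order three of a finite group $G$ that normalizes no nontrivial $2$-subgroup. Then every normal $3'$-subgroup of $G$ has odd order. Moreover $x$ normalizes each component $L$ of $G$, and the images of $\langle L,x\rangle$ and $x$ in $\Aut(L/Z(L))$ are listed in Theorem~\ref{main}.
\end{theorem}

The proof in \cite{Ge} first finds all elements of order three whose centralizer has odd order. This is done type by type, using L\"ubeck's computed data and the centralizer tables of \cite{LS}. Each entry of the resulting table is then examined for a larger invariant 2-group. We bypass that intermediate classification and do not reprove it. For semisimple elements, a glance at the roots of height three leaves only types $A_1$ and $A_2$. For unipotent elements, we pass to a Levi subgroup in which $x$ is distinguished, and show that only types $A_1$, $A_2$ and $G_2$ can occur. One lemma then treats $A_1$ and $A_2$ in all odd characteristics.

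The restriction on distinguished elements (Proposition~\ref{dist}) is known from the classification of unipotent classes. For exceptional groups it appears in the work of Proud, Saxl and Testerman \cite[Lemma 4.2]{PST}, who also showed that elements of $(\tilde A_1)_3$ lie in no algebraic subgroup of type $A_1$; see the account in \cite[\S2]{BBMR}. We use neither their results nor that classification. In their place is a general descent lemma (Lemma~\ref{descent}), for which we know no earlier reference. It rests on a result of Bate, Martin, R\"ohrle and Tange \cite{BMRT}, whose short proof is included. From \cite{Ge} we keep the reduction to regular semisimple elements, the use of monomial matrices and of the Borel--Tits theorem, the subgroup $PSL_2(17)$ of $J_3$, the treatment of field and graph automorphisms, and the deduction of Theorem~\ref{general}. Like \cite{Ge}, we rely on the classification of finite simple groups, and on the Atlas for sporadic groups.

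Section 2 deals with alternating and sporadic groups. Section 3 treats inner-diagonal automorphisms of groups of Lie type, and Section 4 the remaining automorphisms. The theorems are assembled in Section 5. Throughout, $S$ is a nonabelian finite simple group and $x\in\Aut(S)$ has order three. We call $x$ \emph{nonlocal} if it normalizes no nontrivial 2-subgroup of $S$.

\section{Alternating and Sporadic Groups}

\begin{lemma}\label{altspor}
If $S$ is alternating, sporadic or the Tits group, then $x$ normalizes a nontrivial $2$-subgroup of $S$.
\end{lemma}

\begin{proof}
The outer automorphism group is a 2-group, so $x\in S$. Let $S=\Alt_n$. If $x$ has a cycle $(1\,2\,3)$ and a fixed point $4$, it normalizes the four group in $\Alt_4$. Otherwise $x$ has two cycles, say $(1\,2\,3)$ and $(4\,5\,6)$, and it normalizes $\langle(1\,4)(2\,5),(2\,5)(3\,6)\rangle$.

In the other groups the Atlas \cite{At} shows that $|C_S(x)|$ is even, except for the class $3B$ of $J_3$. This class contains the cubes of the elements of order nine, so it meets the subgroup $PSL_2(17)$. That subgroup has one class of elements of order three and contains $\Alt_4$.
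\end{proof}

\section{Groups of Lie Type}

Every remaining simple group has the form $S=O^{p'}(X^F)$, where $X$ is a simple algebraic group of adjoint type over $k=\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism. The group $X^F$ consists of the inner-diagonal automorphisms of $S$, and in this section we consider $x\in X^F$. For the basic theory, including the Lang--Steinberg theorem, see \cite{MT}.

If $X$ has type $A_2$, then $X^F$ is $PGL_3(q)$ or $PGU_3(q)$. Let $\hat x$ be a preimage of $x$ in $GL_3(q)$ or $GU_3(q)$, so that $\hat x^3=c$ is a scalar. We call $x$ \emph{regular} if $\hat x$ has minimal polynomial $t^3-c$. In that case $c$ determines $\hat x$ up to conjugacy in $GL_3(q)$ or $GU_3(q)$. This follows from Lang--Steinberg, since centralizers in $GL_3(k)$ are connected.

\begin{lemma}\label{small}
Let $q$ be odd. An element of order three of $PGL_2(q)$ normalizes a four group in $PSL_2(q)$. A regular element of order three of $PGL_3(q)$ or $PGU_3(q)$ normalizes a four group in $PSL_3(q)$ or $PSU_3(q)$, respectively.
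\end{lemma}

\begin{proof}
The group $PGL_2(q)$ has one class of elements of order three, and $PSL_2(q)$ contains $\Alt_4$. In dimension three, take a basis $e_1,e_2,e_3$, orthonormal in the unitary case. Then $\hat x$ is conjugate to the map $e_1\mapsto e_2\mapsto e_3\mapsto ce_1$. This map normalizes the group of diagonal matrices with entries $\pm1$ and determinant $1$.
\end{proof}

\subsection{Semisimple Classes}

\begin{proposition}\label{ss}
Let $p\ne3$ and $x\in X^F$. Then $x$ is nonlocal exactly in cases {\rm(i), (ii), (iii)} and {\rm(v)} of Theorem~\ref{main}. In each case the nonlocal elements of $xS$ form one $S$-class.
\end{proposition}

\begin{proof}
The group $C=C_X(x)^\circ$ is reductive and $F$-stable. If it is not a torus, then $O^{p'}([C,C]^F)$ is a nontrivial central product of groups of Lie type. It has even order and lies in $C_S(x)$. So we may assume that $C$ is a maximal torus. Every root then takes the value $\omega$ or $\omega^2$ on $x$, where $\omega\in k^\times$ has order three. Adjacent simple roots take the same value, because their sum is a root. Hence all simple roots take the same value, and there is no root of height three. Thus $X$ has type $A_1$, or $X$ has type $A_2$ and $x$ is regular. By Lemma~\ref{small} we may assume $q=2^a$.

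By the Borel--Tits theorem \cite[Theorem 26.5]{MT}, the normalizer in $X^F$ of a nontrivial 2-subgroup lies in a proper parabolic subgroup of $X^F$. Conversely, such a parabolic subgroup normalizes its unipotent radical, which lies in $S$. So $x$ is nonlocal if and only if it stabilizes no proper nonzero subspace of the natural module, where in the unitary case only isotropic lines count.

In type $A_1$ we have $X^F=S=SL_2(q)$. The elements of order three form one class, with minimal polynomial $t^2+t+1$. This is irreducible exactly when $a$ is odd, which gives (i).

In type $A_2$, let $\Lambda$ be the group of scalars in $GL_3(q)$ or $GU_3(q)$, of order $q-1$ or $q+1$. The determinant identifies $X^F/S$ with $\Lambda/\Lambda^3$, and $\det\hat x=c$. Suppose $c\notin\Lambda^3$. Then $3$ divides $|\Lambda|$, so $a$ is even in the linear case and odd in the unitary case. Also $\Lambda$ contains the Sylow 3-subgroup of $\mathbb F_q^\times$ or $\mathbb F_{q^2}^\times$, respectively, so $t^3-c$ is irreducible. This gives (ii) and (iii).

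If $c\in\Lambda^3$, we may take $c=1$, and $\hat x$ has eigenvalues $1,\omega,\omega^2$. In the linear case $x$ stabilizes a line. In the unitary case, eigenvectors for $\xi$ and $\eta$ are orthogonal unless $\xi\eta^q=1$. For $a$ even, the $\omega$-eigenline is therefore isotropic. For $a$ odd, the three eigenlines are mutually orthogonal, so none is isotropic. This gives (v).

Finally, $xS$ determines $c$ modulo $\Lambda^3$, so the nonlocal elements of $xS$ are conjugate in $X^F$. They are conjugate under $S$ because $C_{X^F}(x)$ maps onto $X^F/S$. To see this, use $x$ itself in (ii) and (iii), and the matrices diagonal in an eigenbasis in (v).
\end{proof}

\subsection{Unipotent Classes}

Now let $p=3$. A unipotent element of a connected reductive group $Y$ is \emph{distinguished} if every torus centralizing it is central in $Y$. A unipotent element is uniquely a product of unipotent elements of the simple factors of $[Y,Y]$, its \emph{projections}. It is distinguished if and only if each projection is distinguished in its factor. Distinguished elements of simple groups are nontrivial.

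For a cocharacter $\lambda$ of $Y$, let $P_\lambda$ be the parabolic subgroup consisting of those $g$ for which
\[
c_\lambda(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}
\]
exists. The map $c_\lambda$ is the projection of $P_\lambda$ onto the Levi subgroup $L_\lambda=C_Y(\lambda)$. Its kernel is the unipotent radical $Q_\lambda$. With respect to a maximal torus containing the image of $\lambda$, the roots of $Q_\lambda$ are those $\gamma$ with $\langle\gamma,\lambda\rangle>0$. The next lemma and its proof are a special case of \cite[Theorem 3.3]{BMRT}.

\begin{lemma}\label{limit}
If $g\in P_\lambda$ is conjugate in $Y$ to $y=c_\lambda(g)$, then it is conjugate to $y$ under $Q_\lambda$.
\end{lemma}

\begin{proof}
The set $P_\lambda Q_{-\lambda}$ is open in $Y$, and orbit maps are open. So the conjugates of $y$ by this set form a $P_\lambda$-stable neighbourhood of $y$ in its class. It contains $\lambda(t)g\lambda(t)^{-1}$ for some $t\ne0$, and hence contains $g$. Write $g=huyu^{-1}h^{-1}$ with $h\in P_\lambda$ and $u\in Q_{-\lambda}$. Then $uyu^{-1}\in P_\lambda\cap Q_{-\lambda}y=\{y\}$, so $g=hyh^{-1}$. Applying $c_\lambda$ shows that $c_\lambda(h)$ centralizes $y$. We may therefore replace $h$ by $hc_\lambda(h)^{-1}\in Q_\lambda$.
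\end{proof}

\begin{lemma}\label{descent}
Let $g$ be a distinguished unipotent element of a simple algebraic group $Y$. Then $g$ lies in a maximal parabolic subgroup $P_\lambda$ such that $c_\lambda(g)$ is distinguished in $L_\lambda$.
\end{lemma}

\begin{proof}
As $g$ lies in a Borel subgroup, there are cocharacters $\lambda\ne0$ with $g\in P_\lambda$. Choose one for which the $Y$-class of $y=c_\lambda(g)$ has the largest dimension, and put $Q=Q_\lambda$. It suffices to show that the image of $\lambda$ is a maximal torus of $C_{L_\lambda}(y)$. If not, some cocharacter $\mu$ centralizes $y$, commutes with $\lambda$, and is linearly independent of $\lambda$. Fix a maximal torus of $Y$ containing both images. Define the \emph{slope} of a root $\gamma$ of $Q$ to be $\langle\gamma,\mu\rangle/\langle\gamma,\lambda\rangle$.

Every $Q$-conjugate of $g$ has the form $vy$ with $v\in Q$, and $v\neq1$ because $g$ is distinguished. Replace $g$ by a $Q$-conjugate for which the least slope $s$ of a root occurring in $v$ is as large as possible. Replacing $\mu$ by a positive multiple of $\mu-s\lambda$, we may assume $s=0$. Thus
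\begin{equation}\label{slope}
g\in(Q\cap P_\mu)y,\quad\text{and no $Q$-conjugate of $g$ lies in }(Q\cap Q_\mu)y.
\end{equation}

Put $g'=c_\mu(g)\in(Q\cap L_\mu)y$, and let $\nu=\lambda+N\mu$ with $N$ large. Then $Q_\nu=(Q\cap L_\mu)Q_\mu$ and $c_\nu(g')=y$. So $y$ lies in the closure of the class of $g'$. By the choice of $\lambda$, this class has dimension at most that of the class of $y$. Hence the two classes are equal. Lemma~\ref{limit} gives $u\in Q_\nu$ with $ug'u^{-1}=y$, and after applying $c_\mu$ we may take $u\in Q\cap L_\mu$. Now $ugu^{-1}\in Qy$ and $c_\mu(ugu^{-1})=y$, contrary to \eqref{slope}.
\end{proof}

\begin{proposition}\label{dist}
If a simple algebraic group $Y$ over $\overline{\mathbb F}_3$ has a distinguished unipotent element $g$ of order three, then $Y$ has type $A_1$, $A_2$ or $G_2$.
\end{proposition}

\begin{proof}
The statement does not depend on the isogeny type. In odd characteristic, a distinguished element of $SL(V)$ has one Jordan block. In $Sp(V)$ its blocks have distinct even sizes, and in $SO(V)$ distinct odd sizes \cite[Proposition 3.5]{LS}. The blocks of $g$ have size at most three, so $\dim V$ is at most $3$, $2$ or $4$, respectively. This settles the classical types.

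Let $Y$ be simply connected of type $F_4$, $E_6$, $E_7$ or $E_8$, and use induction on the rank. By Lemma~\ref{descent}, we may assume that $g=vy$ lies in a standard maximal parabolic subgroup $QL$, with $v\in Q$ and $y$ distinguished in $L$. Let $T\leq L$ be the standard maximal torus and $\beta$ the simple root omitted from $L$. Since $y^3=1$, every simple factor of $L$ has type $A_1$ or $A_2$. This excludes $E_7$ and $E_8$. It also forces $\beta$ to be the branch node of $E_6$ or a middle node of $F_4$.

The \emph{level} of a root is its coefficient at $\beta$, which is at most four. Let $H$ be generated by $T$ and the root subgroups of level divisible by three. It has type $A_2A_2$ in $F_4$ and $A_2A_2A_2$ in $E_6$. We first conjugate $g$ into $H$.

Let $Q_i$ be the product of the root subgroups of level at least $i$. Then $V_i=Q_i/Q_{i+1}$ is an $L$-module whose weights are the roots of level $i$ \cite{ABS}. Take a factor $A\cong SL_3$ of $L$, with simple roots $\alpha,\alpha'$, where $\alpha'$ is adjacent to $\beta$. A root $\gamma$ of level $i$ satisfies
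\[
\langle\gamma,\alpha^\vee+2\alpha'^\vee\rangle\equiv 2i\langle\beta,\alpha'^\vee\rangle\equiv\pm i\pmod 3 .
\]
So for $3\nmid i$, the $A$-module $V_i$ has no zero weight. The projection of $y$ to $A$ has one Jordan block, and is therefore conjugate to a cyclic permutation matrix. Thus $y$ normalizes a maximal torus of $A$ and permutes its nontrivial characters in orbits of length three. For $3\nmid i$ it follows that $V_i$ is a free $k\langle y\rangle$-module, so the kernel of $1+y+y^2$ on $V_i$ is $(y-1)V_i$.

Suppose $v\in Q_i$ with $3\nmid i$. From $g^3=y^3=1$ we get $(1+y+y^2)\bar v=0$ in $V_i$. Hence $\bar v=(y-1)\bar u$ for some $u\in Q_i$, and $ugu^{-1}\in Q_{i+1}y$. Doing this for $i=1,2$, we may assume $v\in Q_3$. The group $Q_3$ is abelian, and is the direct product of its $L$-invariant subgroups of level three and level four. The same step removes the part of $v$ of level four. Now $g\in H$.

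As $g$ is distinguished in $Y$, it is distinguished in $H$. The distinguished unipotent elements of $H$ form a single class, so $N_Y(H)=H\,C_{N_Y(H)}(g)$. The group $N_Y(H)/H$ contains an involution. In $F_4$ one is given by the element $-1$ of the Weyl group. In $E_6$ take the longest element of the Weyl group of the subdiagram $A_5$, which interchanges two factors of $H$ and so preserves the third, orthogonal one. All elements of $Y$ have finite order, so $g$ commutes with an involution $s$.

The group $C_Y(s)$ is connected of type $A_1C_3$ or $B_4$ in $F_4$, and of type $A_1A_5$ or $D_5T_1$ in $E_6$ \cite[\S4.3]{GLS}. The projection of $g$ to the factor $C_3$, $B_4$, $A_5$ or $D_5$ is distinguished of order three. This contradicts the classical case.
\end{proof}

The passage to finite groups uses the standard Levi reduction; compare \cite[\S2]{BBMR}.

\begin{corollary}\label{unip}
If $p=3$, $x\in X^F$ and $X$ is not of type $G_2$, then $x$ normalizes a nontrivial $2$-subgroup of $S$.
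\end{corollary}

\begin{proof}
By Lang--Steinberg, $C_X(x)^\circ$ has an $F$-stable maximal torus $T_0$, possibly trivial. Then $x$ is distinguished in the $F$-stable Levi subgroup $C_X(T_0)$. This has no factor $G_2$, so by Proposition~\ref{dist} its simple factors have type $A_1$ or $A_2$. Each projection of $x$ has one Jordan block.

Let $M$ be the product of one $F$-orbit of factors. The subgroup $M_0=O^{3'}(M^F)$ of $S$ is a central quotient of $SL_2(r)$, $SL_3(r)$ or $SU_3(r)$, with $r$ a power of three. The product of the projections of $x$ to the factors of $M$ is $F$-fixed, so it lies in $M_0$, and it acts on $M_0$ as $x$ does. By Lemma~\ref{small}, $x$ normalizes a four group in $M_0/Z(M_0)$. Its preimage is a 2-group because $|Z(M_0)|\leq2$.
\end{proof}

It remains to consider $X$ of type $G_2$, where $S=X^F$. Let $UT$ be an $F$-stable Borel subgroup, with unipotent radical $U$ and $F$-stable maximal torus $T$. Let $\alpha$ and $\beta$ be the short and long simple roots, and write $U_\gamma=\{u_\gamma(t):t\in k\}$ for the root subgroups. We recall the following from \cite[\S12.4]{Ca}. In characteristic three, positive root subgroups commute, apart from the pair $U_\alpha,U_\beta$ and the relations
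\begin{equation}\label{comm}
[u_\alpha(s),u_{\alpha+\beta}(t)]=u_{2\alpha+\beta}(\pm st),\qquad
[u_\beta(s),u_{3\alpha+\beta}(t)]=u_{3\alpha+2\beta}(\pm st).
\end{equation}
The graph endomorphism of $X$ interchanges the root subgroups in the pairs
\[
\{\alpha,\beta\},\qquad\{\alpha+\beta,3\alpha+\beta\},\qquad\{2\alpha+\beta,3\alpha+2\beta\},
\]
and so does $F$ when $S$ is a Ree group. Put $D=U_{\alpha+\beta}U_{3\alpha+\beta}$ and $Z=U_{2\alpha+\beta}U_{3\alpha+2\beta}$. Both are $F$-stable, $Z$ is central in $U$, and $DZ=D\times Z$ is abelian. The elements of $Z$ with both coordinates nonzero are conjugate under $T$. Their $X$-class is the class $(\tilde A_1)_3$ of \cite{LS}. It is stable under $F$ and under the graph endomorphism.

\begin{proposition}\label{g2}
Let $p=3$, let $X$ have type $G_2$, and let $x\in S$. Then $x$ is nonlocal if and only if it lies in $(\tilde A_1)_3$. These elements form one $S$-class.
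\end{proposition}

\begin{proof}
Let $x$ be nonlocal. We may assume $x\in U^F$. If its $\alpha$- and $\beta$-coordinates were both nonzero, $x$ would have one Jordan block on the 7-dimensional module, and so order nine. Hence one of them vanishes, and in a Ree group both do. In $G_2(q)$, the graph automorphism lets us assume that the $\beta$-coordinate vanishes. The group $\langle U_{\pm\beta}\rangle^F\cong SL_2(q)$ normalizes $U_\alpha DZ$ and acts on the $(\alpha,\alpha+\beta)$-coordinates as on its natural module, so we can make the $\alpha$-coordinate vanish too. In all cases we now have $x=dz$ with $d\in D^F$ and $z\in Z^F$.

Suppose both coordinates of $d$ are nonzero. By \eqref{comm}, the $U$-class of $d$ is $dZ$, and $C_U(d)=DZ$ is connected. By Lang--Steinberg, $x$ is $U^F$-conjugate to $d$. But $d$ commutes with $C_T(D)=\ker(\alpha+\beta)\cap\ker(3\alpha+\beta)$, which is $F$-stable of order two. This is a contradiction.

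If just one coordinate of $d$ is nonzero, then $S=G_2(q)$. By \eqref{comm} we can conjugate $x$ into $U_{\alpha+\beta}U_{3\alpha+2\beta}$ or $U_{3\alpha+\beta}U_{2\alpha+\beta}$, and the reflection in $\alpha$ or $\beta$, respectively, carries this group to $Z$. So we may assume $x\in Z$. A Ree group contains no nontrivial element of either root subgroup of $Z$. In $G_2(q)$, a root element centralizes the subgroup $SL_2(q)$ belonging to an orthogonal root. Thus both coordinates of $x$ are nonzero, and $x\in(\tilde A_1)_3$.

Conversely, let $z\in Z$ have both coordinates nonzero. We claim that $C_X(z)=U$. Since $U$ centralizes $z$, by the Bruhat decomposition it suffices to consider $n\in N_X(T)$ centralizing $z$. Such an $n$ normalizes $Z$, the closure of the $T$-orbit of $z$. It fixes both $2\alpha+\beta$ and $3\alpha+2\beta$, as their lengths differ. These roots form a basis of the character group of $T$, so $n\in T$, and then $n=1$. This proves the claim. As $U$ is connected, $(\tilde A_1)_3$ meets $S$ in exactly one $S$-class.

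Suppose $z$ normalizes a nontrivial finite 2-subgroup $E$ of $X$, and take $E$ minimal. Then $E$ is an irreducible $\mathbb F_2\langle z\rangle$-module, and is a four group since $C_X(z)=U$. As $X$ is simply connected, centralizers of involutions are connected, so $E$ is the 2-torsion subgroup of a maximal torus $T_1$. No root is twice a character, so $C_X(E)^\circ=T_1$. Thus $z$ normalizes $T_1$ and induces a rotation $w$ of order three in the Weyl group. Since $w$ fixes no nontrivial character, the map $t\mapsto t\,w(t)^{-1}$ on $T_1$ is onto, and the coset $T_1z$ is a single $T_1$-class. The element $-1$ of the Weyl group commutes with $w$, so one of its representatives centralizes $z$. This representative has even order, contradicting $C_X(z)=U$.
\end{proof}

\section{Outer Automorphisms of Order Three}

Diagonal automorphisms were included in Section 3. For the others, the standard description of their centralizers is enough.

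\begin{lemma}\label{outer}
If $S=O^{p'}(X^F)$ and $x\notin X^F$, then $C_S(x)$ has even order.
\end{lemma}

\begin{proof}
We use \cite[\S2.5, Theorem 4.7.3, Propositions 4.9.1 and 4.9.2]{GLS}. The element $x$ is a field, graph-field or graph automorphism. In the first two cases $O^{p'}(C_S(x))$ is a group of Lie type over a subfield. In the third case $S$ is $D_4(q)$ or ${}^3D_4(q)$, and $C_S(x)$ is $G_2(q)$, $PGL_3(q)$, $PGU_3(q)$, or an extension of a group of order $q^5$ by $SL_2(q)$. All these groups have even order.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
By the classification of finite simple groups, the first assertion follows from Lemmas~\ref{altspor} and~\ref{outer}, Propositions~\ref{ss} and~\ref{g2}, and Corollary~\ref{unip}.

Let $x$ be nonlocal. Then $K=\langle S,x\rangle$ is $S$ or $X^F$, so it is normal in $G$, and $|K:S|$ is odd. If $x$ normalizes a 2-subgroup $R\neq1$ of $G$, then $[R,x]\leq R\cap K=R\cap S=1$. Hence $R$ embeds in $C_{G/S}(xS)$.

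Conversely, if $gS$ centralizes $xS$, then $x^g$ is a nonlocal element of $xS$. By Propositions~\ref{ss} and~\ref{g2} it is $S$-conjugate to $x$. So $C_G(x)$ maps onto $C_{G/S}(xS)$, and if the latter has even order then $x$ centralizes an involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The number of Sylow 2-subgroups of a normal $3'$-subgroup is prime to three. So $x$ normalizes one of them, which must be trivial.

Let $L$ be a component and $w\in L\setminus Z(L)$ a 2-element. If $L^x\neq L$, then $ww^xw^{x^2}$ is a nontrivial 2-element commuting with $x$. Hence $x$ normalizes $L$. It does not centralize $w$, and $L$ is perfect, so $x$ induces an automorphism of order three of $L/Z(L)$. The preimage of an $x$-invariant 2-subgroup of $L/Z(L)$ is nilpotent, so its Sylow 2-subgroup is $x$-invariant and therefore trivial. Thus the induced automorphism is nonlocal, and Theorem~\ref{main} applies.
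\end{proof}

\end{document}
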